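\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Sasakian moduli and pullbacks of smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single contact structure can underlie infinitely many deformation classes of Sasakian structures. This happens on closed simply connected manifolds of every odd dimension at least five.
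\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how strongly a contact structure restricts the Sasakian structures which induce it. The model is a finiteness theorem in K\"ahler geometry. A closed symplectic manifold with integral symplectic class determines the Hilbert polynomial of any compatible K\"ahler structure, so by Matsusaka's theorem \cite{Ma} these structures fall into finitely many deformation classes. We want to know whether a closed contact manifold likewise carries only finitely many deformation classes of Sasakian structures.

If only the smooth manifold is fixed, there can be infinitely many classes. Ustilovsky's contact structures on spheres \cite{U} give examples, and Boyer, Macarini and van Koert \cite{BMK} found many more. In these examples the classes are told apart by invariants of their contact structures. When the contact structure is fixed, the Sasakian structures are organized by the maximal tori of the contactomorphism group. Lerman \cite{L} showed that these tori need not be conjugate, and Boyer \cite{B} assembled the corresponding Sasaki cones into a \emph{bouquet}. Non-conjugate tori may share a Reeb field, so they need not give different deformation classes. As far as we know, the finiteness question for a fixed contact structure has remained open.

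We answer it negatively in \ref{main}. For every $n\ge2$ we find a closed simply connected contact manifold of dimension $2n+1$ with infinitely many Sasakian structures, no two of which can be deformed into each other, even through K-contact structures and after a diffeomorphism. For $n=2$ the manifold is the connected sum of four copies of $S^2\times S^3$.

Our examples are links of singularities. We fix a family of varieties over a vector space $B$, and pull it back by maps $\C^m\to B$ which meet the discriminant only at the origin. Treating a singularity as a section of a fixed generic object is the point of view of Damon \cite{D} and of the theory of essentially isolated determinantal singularities \cite{EG}, where series of singularities with the same vanishing homology are known \cite{DP,FZ}. If the discriminant has codimension greater than $m$, any two of our maps can be joined without meeting it on the unit sphere. We show in \ref{contact} that the contact link is then independent of the map. A discriminant of high codimension plays a related role in the work of Biran and Jerby \cite{BJ} on projective manifolds with small dual.

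The circle action on the link does depend on the map. For the family of rational surface singularities built in \ref{surface}, we show in \ref{maximal} that this circle lies in no larger torus of contactomorphisms. By \ref{rigid} it is then an invariant of the deformation class.

These examples have nonzero first Chern class. As an application of the same method to Grassmannians, we obtain in \ref{grass} contact manifolds with vanishing first Chern class whose positive Sasakian structures already form an infinite bouquet.

\section{Definitions and previous results}

All contact manifolds are closed, connected and cooriented. We write $\Con(M,\cH)$ for the group of contactomorphisms of the contact structure $\cH$.

A \emph{K-contact structure} $(\alpha,\xi,g)$ consists of a contact form $\alpha$, its Reeb field $\xi$, and an associated metric $g$ for which $\xi$ is a Killing field. In particular $\alpha=g(\xi,\cdot)$. The structure is \emph{Sasakian} if the almost CR structure on $\ker\alpha$ is integrable. Equivalently, a Sasakian structure is a strictly pseudoconvex CR structure together with a positively transverse vector field which preserves it. We refer to \cite{BG} for these notions. The closure of the flow of $\xi$ in $\Isom(g)$ is a torus, the \emph{Reeb torus}.

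\begin{defi}
Two K-contact structures on $M$ are \emph{deformation equivalent} if, after applying a diffeomorphism to one of them, they lie in the same connected component of the space of K-contact structures with the $C^\infty$ topology.
\end{defi}

The Reeb field is allowed to vary in a deformation. Sasakian structures which lie in the same component of the moduli space of Sasakian structures are deformation equivalent.

A torus in $\Con(M,\cH)$ is of \emph{Reeb type} if its Lie algebra contains a Reeb field $\xi$. It then preserves the corresponding form $\alpha$, since $\alpha$ is determined by its kernel and by $\alpha(\xi)=1$. We use the following standard facts (\cite{R}, \cite{GNT}). The last assertion follows from the evenness of the indices, as in \cite{At}.

\begin{Prop}\label{morse}
Let $T$ be a torus acting on a K-contact manifold, preserving $\alpha$ and containing the Reeb flow. Let $\zeta$ be in its Lie algebra. Then $h=\alpha(\zeta)$ is a Morse--Bott function with even indices and coindices. Its critical components with value $c$ are the components of the zero set of $\zeta-c\xi$, and they are $T$-invariant contact submanifolds. Exactly one critical component is a local minimum, and exactly one is a local maximum.
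\end{Prop}

We also use a consequence of Ebin's slice theorem \cite{E}. If a metric $g$ on a closed manifold is close to $g_0$, then there is a diffeomorphism $\psi$ with $\psi\Isom(g)\psi^{-1}\subset\Isom(g_0)$, and $\psi$ can be chosen to tend to the identity as $g$ tends to $g_0$.

Let $\C^*$ act diagonally on $\C^N$ with positive weights. The \emph{Euler field} is the generator of the action of $\mathbb R_{>0}$. Call a smooth function $\Psi$ on $\C^N$ \emph{admissible} if it is $S^1$-invariant, proper and strictly plurisubharmonic, vanishes at $0$, and has positive derivative along the Euler field off $0$.

Let $X\subset \C^N$ be an invariant variety, smooth off the origin. For admissible $\Psi$, the \emph{link} $X\cap\{\Psi=1\}$ is a strictly pseudoconvex hypersurface of $X$, and a deformation retract of $X\setminus0$. The generator of $S^1$ preserves its CR structure and is positively transverse to it, so the link is Sasakian. The admissible functions form a convex set. Hence, by Gray's theorem, the link does not depend on $\Psi$ as a contact manifold.

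\section{Families and their pullbacks}

We first describe the generic objects which we pull back.

\begin{defi}
A \emph{homogeneous family} consists of vector spaces $\C^N$ and $B$ on which $\C^*$ acts with positive weights, invariant closed subvarieties $\cZ\subset\C^N$ and $\Delta\subset B$ containing the origins, and an equivariant morphism $\phi\colon\cZ\to B$ which is smooth at every point of $\phi^{-1}(B\setminus\Delta)$ and of $\phi^{-1}(0)\setminus0$.

A polynomial map $\gamma\colon\C^m\to B$ is \emph{allowable} if $\gamma^{-1}(\Delta)=\{0\}$ and $\gamma(\lambda\cdot z)=\lambda^A\cdot\gamma(z)$ for some positive weights on $\C^m$ and some integer $A>0$.
\end{defi}

For any polynomial map $\gamma\colon\C^m\to B$ put
$$X_\gamma=\{(v,z)\in\cZ\times\C^m:\ \phi(v)=\gamma(z)\}.$$
If $\gamma$ is allowable, then $X_\gamma$ is smooth off the origin and is invariant under $(v,z)\mapsto(\lambda^A\cdot v,\lambda\cdot z)$. Denote its link by $M_\gamma$.

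\begin{Prop}\label{contact}
If $m<\codim\Delta$, then the links $M_\gamma$ of all allowable maps $\gamma\colon\C^m\to B$ are contactomorphic.
\end{Prop}

\begin{proof}
Let $\rho(v)=|v|^2$. The Euler field shows that $\rho$ has no critical points on $\phi^{-1}(0)\setminus0$. The set $\cZ\cap\{1\le\rho\le2\}$ is compact. So there is a neighborhood $\Omega$ of $0\in B$ such that, at the points of this set over $\Omega$, the map $\phi$ is smooth and $\rho$ has no critical points on its fibers.

Let $\gamma_0,\gamma_1$ be allowable, and consider the vector space of all polynomial maps $\C^m\to B$ of degree at most $\max(\deg\gamma_0,\deg\gamma_1)$. Evaluation at any point is a linear surjection onto $B$. Hence the maps which send some point of the unit sphere $S^{2m-1}$ into $\Delta$ form a closed semialgebraic set of real codimension at least
$$2\codim\Delta-(2m-1)\ge3.$$
We can therefore join $\gamma_0$ to $\gamma_1$ by a smooth path $\gamma_s$ with $\gamma_s(S^{2m-1})\cap\Delta=\emptyset$. Replacing $\gamma_s$ by $\lambda\cdot\gamma_s$ does not change the links of $X_{\gamma_0}$ and $X_{\gamma_1}$. Taking $\lambda$ small, we may assume that every $\gamma_s$ maps the closed unit ball into $\Omega$.

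Choose a smooth convex function $\chi$ with $\chi=0$ on $[0,1]$, $\chi'>0$ on $(1,\infty)$ and $\chi(2)=1$. Put
$$\Psi_\varepsilon(v,z)=\chi(\rho(v))+\varepsilon\rho(v)+|z|^2 .$$
On $X_{\gamma_s}\cap\{\Psi_0=1\}$ we have $\rho\le2$ and $|z|\le1$. At a point of this set with $\rho>1$, the projection $X_{\gamma_s}\to\C^m$ is smooth and $d\Psi_0$ is nonzero on its fiber, by the choice of $\Omega$. At a point with $\rho\le1$ we have $|z|=1$, so $\gamma_s(z)\notin\Delta$. The projection is again smooth, and $d\Psi_0=d|z|^2\ne0$.

Thus $X_{\gamma_s}\cap\{\Psi_0=1\}$ is a regular level set in the smooth part of the family $X_{\gamma_s}$. By compactness the same holds for $\Psi_\varepsilon$, for one small $\varepsilon>0$ and all $s$. Since $\Psi_\varepsilon$ is strictly plurisubharmonic, these level sets form a smooth family of closed contact manifolds. They are contactomorphic by Gray's theorem. For $s=0,1$ the function $\Psi_\varepsilon$ is admissible, so the two ends are $M_{\gamma_0}$ and $M_{\gamma_1}$.
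\end{proof}

We need a family with $\codim\Delta$ large whose special fiber has little symmetry. We obtain one by deforming the resolution of a rational surface singularity and blowing down, as in Artin's theory \cite{A2}.

Fix an integer $d\ge 9$ and distinct points $q_1,q_2,q_3\in\C$. Let $B$ be the space of $b=(e,p_1,p_2,p_3)$, where
$$e(x)=\sum_{j=1}^{d-1}e_jx^{-j},\qquad p_i(w)=\sum_{j=1}^{d-1}p_{ij}w^j .$$
Let $F_e\to\PP^1$ be the ruled surface obtained by gluing two copies of $\C\times\PP^1$ by
$$x'=1/x,\qquad y'=x^d(y+e(x)).$$
The section $D_\infty=\{y=\infty\}$ has self-intersection $d$. Its complement is the torsor under $\cO(-d)$ with class $e\in H^1(\PP^1,\cO(-d))$.

Put $w=1/y$, and let $P_b$ be the blowup of $F_e$ along the three ideals
$$(w^d,\ x-q_i-p_i(w)).$$
Let $D$ be the strict transform of $D_\infty$. The $i$th blowup has a smooth chart $U_i\cong\C^2$ with coordinates $(w,u)$, where
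\begin{equation}\label{chart}
x-q_i=p_i(w)+w^du .
\end{equation}
The other chart is given by $w^d=(x-q_i-p_i(w))\,t$. There $dD$ is the divisor of $t$, so $dD$ is Cartier. The surface $Y_b=P_b\setminus D$ is the union of $F_e\setminus D_\infty$ and the three charts $U_i$.

As $b$ varies we get a flat projective family $\mathcal P\to B$, a relative divisor $\mathcal D$, and a smooth family $\cY=\mathcal P\setminus\mathcal D\to B$. The group $\C^*$ acts, with weights
$$x\mapsto0,\qquad y,\,y',\,e_j\mapsto1,\qquad w\mapsto-1,\qquad p_{ij}\mapsto j,\qquad u\mapsto d .$$

The surface $Y_0$ contains the section $\{y=0\}$ and the strict transforms of the three fibers $\{x=q_i\}$. These are smooth rational curves of self-intersection $-d$. Their union $E$ is a star with three arms. Every orbit of $\C^*$ in $\cY$ has a limit in $E$ as $\lambda\to0$.

Let $\Delta_0$ be the Zariski closure of the set of $e$ for which $F_e$ has a section $\sigma$ with $\sigma\cdot D_\infty\le3$. Define
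$$\Delta=\{b\in B:\ e\in\Delta_0,\ \text{or } p_i=0 \text{ for some } i\}.$$

\begin{Lem}\label{curves}
We have $\codim\Delta\ge d-7$. If $b\notin\Delta$, then $Y_b$ contains no compact curve.
\end{Lem}

\begin{proof}
A section with $\sigma\cdot D_\infty\le3$ is a meromorphic section of the torsor, with poles bounded by an effective divisor $Z$ of degree $3$. Then $e$ lies in the kernel of $H^1(\cO(-d))\to H^1(\cO(-d)(Z))$, which has dimension at most $3$. Since $Z$ moves in $\PP^3$, we have $\dim\Delta_0\le6$. Each condition $p_i=0$ has codimension $d-1$. This gives the bound.

Let $C\subset Y_b$ be an irreducible compact curve. The exceptional curves of the blowup meet $D$, so the image $\bar C\subset F_e$ is a curve. It meets $D_\infty$ only at the three centers, and along each of its branches there the function $u$ in \eqref{chart} is holomorphic.

If $\bar C$ is a fiber, it is $\{x=q_i\}$ for some $i$, and \eqref{chart} forces $p_i=0$. Otherwise $\bar C$ has degree $\delta\ge1$ over $\PP^1$. By \eqref{chart}, the order of $w$ on each of these branches is at most that of $x-q_i$. Hence $\bar C\cdot D_\infty\le3\delta$. On the other hand, $\bar C$ is numerically the sum of $\delta$ times a minimal section $\sigma$ and a nonnegative multiple of the fiber. So $\sigma\cdot D_\infty\le3$ and $e\in\Delta_0$.
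\end{proof}

\begin{Prop}\label{surface}
Let $\cZ=\operatorname{Spec}\cO(\cY)$. Then $\cZ\to B$ and $\Delta$ form a homogeneous family. The map $\cY\to\cZ$ contracts $E$ to the origin, and is an isomorphism near every point of $Y_0\setminus E$ and of $Y_b$, $b\notin\Delta$.
\end{Prop}

\begin{proof}
On $P_0$ consider the homogeneous functions
$$f_0=y^d(x-q_1)(x-q_2)(x-q_3),\qquad f_1=x^{d^2-3}f_0 .$$
The charts show that they are regular on $Y_0$ with common zero set $E$, and that $1,f_0,f_1$ generate $\cO(dD)$. The resulting map $P_0\to\PP^2$ is finite off $E$. In particular the only compact curves of $Y_0$ are the components of $E$.

The Stein factorization of this map contracts $E$ to a point, and $dD$ is the pullback of an ample divisor. The point is a rational singularity by Artin's criterion \cite{A1}, since $E$ is a tree of rational curves and $d$ exceeds the valence of each. Hence $H^1(P_0,\cO(jdD))=0$ for large $j$. By cohomology and base change, the restriction
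$$H^0(\mathcal P,\cO(jd\mathcal D))\to H^0(P_0,\cO(jdD))$$
is onto. So $f_0^j$ and $f_1^j$ extend to homogeneous regular functions on $\cY$. Together with the coordinates of $B$ they define an equivariant map $f\colon\cY\to\C^2\times B$, where the target has positive weights and $f^{-1}(0)=E$.

The map $f$ is proper. To see this, take a compact neighborhood $K$ of $E$, and let $c>0$ be the minimum of $|f|$ on its boundary. Suppose $|f(\eta)|<c$. The path $\lambda\cdot \eta$, $0<\lambda\le1$, tends to $E$ and never meets the boundary of $K$, so $\eta\in K$. Thus $f$ is proper over a neighborhood of $0$, and by homogeneity it is proper everywhere.

Consequently $\cZ$ is finite over $\C^2\times B$. Its coordinate ring is generated by finitely many homogeneous elements. We may take them of positive degree, because all orbits have limits in the compact connected set $E$. The map $\cY\to\cZ$ is proper with connected fibers. By Zariski's main theorem it is an isomorphism off the union of the compact curves of $\cY$. These curves lie in fibers over $B$, so \ref{curves} finishes the proof.
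\end{proof}

\section{The main result}

We begin with two facts about tori of Reeb type. The first says that a Reeb circle which is a maximal torus cannot change in a deformation.

\begin{Prop}\label{rigid}
Let $S\subset\Con(M,\cH)$ be a circle which is a maximal torus. Consider the K-contact structures on $M$ whose contact structure and Reeb torus are carried to $\cH$ and $S$ by some diffeomorphism. They form an open and closed subset of the space of all K-contact structures.
\end{Prop}

\begin{proof}
Let $(\alpha_0,\xi_0,g_0)$ be any K-contact structure, with Reeb torus $T_0$, and let $(\alpha,\xi,g)$ be close to it. We show that if one of the two lies in the subset, then so does the other.

By Ebin's theorem there is a diffeomorphism $\psi$ close to the identity such that $\xi'=\psi_*\xi$ lies in the Lie algebra $\mathfrak g$ of $G=\Isom(g_0)$. The field $\xi'$ is close to $\xi_0$. Let $\mathfrak z$ be the centralizer of $\xi_0$. Since $\mathfrak g=\mathfrak z\oplus[\mathfrak g,\xi_0]$, the adjoint action $G\times\mathfrak z\to\mathfrak g$ is a submersion at $(1,\xi_0)$. After composing $\psi$ with an element of $G$ close to $1$, we may assume that $[\xi',\xi_0]=0$.

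Let $T'\subset G$ be the closure of the flow of $\xi'$. It commutes with $T_0$ and preserves $\alpha_0=g_0(\xi_0,\cdot)$. It also preserves $\alpha'=\psi_*\alpha$, which is close to $\alpha_0$. The segment from $\alpha'$ to $\alpha_0$ consists of $T'$-invariant contact forms. By the equivariant version of Gray's theorem, the contact structure and Reeb torus of $(\alpha,\xi,g)$ are carried to $\ker\alpha_0$ and $T'$ by a diffeomorphism.

Now $T'$ and $T_0$ are nontrivial tori which together generate a torus in $\Con(M,\ker\alpha_0)$. If either of them is a circle and a maximal torus, then $T'=T_0$.
\end{proof}

The second fact limits the symmetries which fix a submanifold of codimension two. It is close in spirit to Delzant's characterization of projective space by a Hamiltonian circle action with two fixed components \cite{De}.

\begin{Lem}\label{circle}
Let $N$ be a K-contact manifold with periodic Reeb flow. Let $z\colon N\to\C$ be a function of nonzero weight for this flow, whose zero set $N'$ is a connected submanifold of codimension two. Let $T$ be a torus acting on $N$, preserving $\alpha$ and $N'$ and containing the Reeb flow. Suppose that some $\zeta$ in its Lie algebra vanishes on $N'$ but not on all of $N$. Then $N\setminus N'$ has the homotopy type of a circle.
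\end{Lem}

\begin{proof}
Apply \ref{morse} to $h=\alpha(\zeta)$. The submanifold $N'$ is a critical component of index $0$ or $2$. Changing the sign of $\zeta$ if necessary, we may assume that it is the minimum.

Let $\theta$ be the average over $T$ of the closed form $d\arg z$ on the connected manifold $N\setminus N'$. Since $\theta$ is closed and invariant, the functions $\theta(\zeta)$ and $\theta(\xi)$ are constant. Since $z$ has nonzero weight, $\theta(\xi)\ne0$. On a critical component in $N\setminus N'$ with value $c$ we have $\zeta=c\xi$, so $c=\theta(\zeta)/\theta(\xi)$. All these components therefore have the same value, which must be the maximum of $h$. So there is only one of them, say $C$.

Suppose that $\dim C=2l+1$ with $l\ge1$. The form $(\theta-\theta(\xi)\alpha)\wedge(d\alpha)^l$ has top degree on $C$ and is annihilated by $\xi$, so it vanishes. By Stokes' theorem,
$$\theta(\xi)\int_C\alpha\wedge(d\alpha)^l=\int_C\theta\wedge(d\alpha)^l=0 .$$
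This is impossible, because $C$ is a contact submanifold. Hence $C$ is a circle. The gradient flow of $h$ identifies $N\setminus N'$ with the normal bundle of $C$.
\end{proof}

Now we define the examples. Fix $m\ge1$ and an even integer $d\ge m+8$, and take the family of \ref{surface}. By \ref{curves}, $\codim\Delta>m$.

Consider the maps $G\colon\C^m\to B$ whose coordinates of weight $j$ are forms of degree $j$. For each $z\ne0$ the condition $G(z)\in\Delta$ has codimension greater than $m$, and it depends only on $[z]\in\PP^{m-1}$. So a general $G$ has $G^{-1}(\Delta)=\{0\}$. Fix such a map.

For distinct primes $a=(a_1,\dots,a_m)$ with product $A$, put
$$\gamma_a(z)=G(z_1^{a_1},\dots,z_m^{a_m}).$$
This map is allowable when $z_i$ is given the weight $A/a_i$. Its link $M_a$ is a Sasakian manifold of dimension $2m+3$. The weights $A/a_i$ have no common factor, so $S^1$ acts effectively; denote this circle by $S_a$. The subgroup of order $a_i$ moves only the coordinate $z_i$, and its fixed set is $\{z_i=0\}$.

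For $0\le j\le m$ let
$$N_j=M_a\cap\{z_{j+1}=\dots=z_m=0\}.$$
This is the link of the restriction of $\gamma_a$ to $\C^j$, and $N_m=M_a$.

\begin{Lem}\label{topology}
The manifold $N_0$ is connected of dimension three, and $S_a$ has exactly three exceptional orbits on it. For $j\ge1$ the manifold $N_j$ is simply connected and $H_2(N_j;\Z)=\Z^4$.
\end{Lem}

\begin{proof}
Let $W_j$ be the pullback of $\cY$ to $\C^j$. It is a complex manifold of dimension $j+2$. By \ref{surface}, $N_j$ is a deformation retract of $W_j\setminus E$.

For $j=0$ we have $W_0=Y_0$. The original action of $\C^*$ on $Y_0\setminus E$ is free except on the three curves $\{w=0\}\subset U_i$, where the stabilizer has order $d$. This gives the first assertion.

The manifold $W_j$ is a resolution of a weighted cone, with fiber $E$ over the vertex, so it has the homotopy type of $E$. This is a tree of four $2$-spheres. If $j\ge1$, then $E$ has real codimension at least four in $W_j$. Removing it changes neither $\pi_1$ nor $H_2$.
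\end{proof}

\begin{Prop}\label{maximal}
The circle $S_a$ is a maximal torus in the contactomorphism group of $M_a$.
\end{Prop}

\begin{proof}
Let $T\supset S_a$ be a torus of contactomorphisms and let $\zeta$ be in its Lie algebra. The torus preserves $\alpha$. It also preserves each $N_j$, which is the fixed set of a subgroup of $S_a$.

Since $T$ is connected, it preserves each of the three exceptional orbits of $N_0$. So these orbits are critical for the restriction of $\alpha(\zeta)$ to $N_0$. If this restriction were not constant, its critical components would be circles of index $0$ or $2$, and by \ref{morse} there would be only two. Hence it is constant. After subtracting a multiple of $\xi$, we may assume that $\zeta$ vanishes on $N_0$.

Suppose that $\zeta$ vanishes on $N_{j-1}$, where $j\ge1$. The Gysin sequence
$$H^0(N_{j-1};\Q)\to H^2(N_j;\Q)\to H^2(N_j\setminus N_{j-1};\Q)$$
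and \ref{topology} show that $b_2(N_j\setminus N_{j-1})\ge3$. By \ref{circle}, applied to the function $z_j$, the field $\zeta$ vanishes on $N_j$. By induction $\zeta$ vanishes on $M_a$, so $T=S_a$.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge2$ there is a closed simply connected contact manifold $(M,\cH)$ of dimension $2n+1$, and an infinite sequence of Sasakian structures with contact structure $\cH$, no two of which are deformation equivalent. Their Reeb tori are circles, and are pairwise non-conjugate maximal tori of $\Con(M,\cH)$. For $n=2$ we can take $M$ to be the connected sum of four copies of $S^2\times S^3$.
\end{theorem}

\begin{proof}
Take $m=n-1$. Fix $a_2,\dots,a_m$ and let the prime $a_1$ vary. By \ref{contact} all the $M_a$ are contactomorphic to one manifold $(M,\cH)$, which is simply connected by \ref{topology}. We transport their Sasakian structures to it.

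Each action $S_a$ has finitely many stabilizers, all finite, and one of them has order at least $a_1$. So we can choose an infinite sequence of values of $a_1$ along which the largest order of a stabilizer strictly increases. The corresponding circles are pairwise non-conjugate even in the diffeomorphism group of $M$. They are maximal tori by \ref{maximal}. By \ref{rigid}, no two of the Sasakian structures are deformation equivalent.

If $n=2$, then $M$ is a hypersurface in the threefold $W_1$. The class $c_1(W_1)$ has degree $2-d$ on each component of $E$. Since $d$ is even, $W_1$ is spin, and so is $M$. Smale's classification \cite{S} and \ref{topology} now identify $M$.
\end{proof}

\section{Sections of Grassmannians}

As an application, we give examples with vanishing first Chern class. Recall that a Sasakian structure is \emph{positive} if its basic first Chern class is represented by a positive form. The link of a weighted homogeneous isolated singularity is positive, and has $c_1(\cH)=0$, if the punctured cone carries a nowhere vanishing holomorphic volume form of positive weight (see \cite{BG}).

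Let $r\ge2$, and let $\Sigma\subset\Lambda^2\C^{2r+1}$ be the variety of skew matrices of rank at most two. It is the cone over the Grassmannian $Gr(2,2r+1)$, and has dimension $4r-1$. A skew form $\ell$, viewed as a linear function on $\Sigma$, is critical at $v_1\wedge v_2\ne0$ if and only if $v_1$ and $v_2$ lie in its kernel. The forms with kernel of dimension greater than one have codimension three. So for $c=2$ or $3$ and general forms $\ell_1,\dots,\ell_c$, the map
$$\phi=(\ell_1,\dots,\ell_c)\colon\Sigma\to\C^c$$
is smooth off the origin. This is a homogeneous family with $\Delta=\{0\}$.

\begin{theorem}\label{grass}
For $r\ge2$, in each of the dimensions $8r-7$ and $8r-5$, there is a closed contact manifold $(M,\cH)$ with $c_1(\cH)=0$ such that $\Con(M,\cH)$ has infinitely many conjugacy classes of maximal tori which contain the Reeb flow of a positive Sasakian structure.
\end{theorem}

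\begin{proof}
For $a\ge2$ let
$$X_a=\{(v,z)\in\Sigma\times\C:\ \ell_1(v)=z^a,\ \ell_2(v)=\dots=\ell_c(v)=0\},$$
where $v$ has weight $a$ and $z$ has weight $1$. By \ref{contact} the links of the $X_a$ are contactomorphic to one manifold $(M,\cH)$, of dimension $8r-2c-1$.

The canonical bundle of the Grassmannian is $\cO(-2r-1)$, so $\Sigma\setminus0$ has a holomorphic volume form of degree $2r+1$. Taking residues gives a volume form on $X_a\setminus0$ of weight $(2r+1-c)a+1>0$. Hence $c_1(\cH)=0$ and the Sasakian structures are positive.

Let $P\subset Gr(2,2r+1)$ be defined by $\ell_2=\dots=\ell_c=0$, and let $Q\subset P$ be defined by $\ell_1=0$. Both are smooth, and $\dim P\ge4$. The Lefschetz theorem gives $b_4(P)\ge2$ and $b_2(Q)=1$. The Gysin sequence
$$H^2(Q;\Q)\to H^4(P;\Q)\to H^4(P\setminus Q;\Q)$$
shows that $b_4(P\setminus Q)\ne0$. Let $N'=\{z=0\}\subset M$. It is connected, being a circle bundle over $Q$. The map $(v,z)\mapsto([v],z)$ identifies $X_a\cap\{z\ne0\}$ with $(P\setminus Q)\times\C^*$. So $M\setminus N'$ does not have the homotopy type of a circle.

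Let $T_a$ be a maximal torus of $\Con(M,\cH)$ containing the Reeb circle of $X_a$. It preserves $N'$, which is the fixed set of the subgroup of order $a$. By \ref{circle}, the subgroup of $T_a$ which fixes $N'$ pointwise is finite. This subgroup is the stabilizer of a general point of $N'$, and its order is at least $a$. A torus acting on a closed manifold has only finitely many stabilizers. Hence the tori $T_a$ fall into infinitely many conjugacy classes.
\end{proof}

\begin{Rem}
The tori $T_a$ need not be circles, so \ref{rigid} need not apply to them. We do not know whether a contact manifold with $c_1(\cH)=0$ can carry infinitely many deformation classes of positive Sasakian structures.
\end{Rem}

\end{document}
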